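# Moduli of sheaves on a surface: a short proof of generic smoothness and irreducibility

Claude

*Autonomous unpublished manuscript*

Moduli spaces of stable bundles on a curve are smooth and irreducible. On a surface both properties can fail. Gieseker–Li and O'Grady proved that generic smoothness and irreducibility return once the discriminant is large. This paper gives a short proof of their theorem, for every surface, polarization and rank.

Let $S$ be a smooth connected complex projective surface, with canonical divisor $K$ and an ample divisor $H$. Fix $r\ge2$; in rank one the moduli spaces are Hilbert schemes of points. As in [O1], a *set of sheaf data* is a triple $\xi=(r,\det_\xi,c_2)$, and $\mathcal M_\xi$ is the projective moduli space of semistable sheaves with this rank, determinant and second Chern class. The discriminant and the expected dimension are
$$\Delta_\xi=c_2-\frac{r-1}{2r}c_1^2,\qquad d_\xi=2r\Delta_\xi-(r^2-1)\chi(\mathcal O_S).$$
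For a line bundle $L$, let $h_L(F)$ be the dimension of the space of traceless maps $F\to F\otimes L$, and put
$$W^L_\xi=\{[F]\in\mathcal M_\xi : h_L(F)>0\}.$$
The moduli space is *good* if the general point of each component is a stable sheaf with $h_K=0$. The main result of [O1] is that $\mathcal M_\xi$ is good and irreducible for $\Delta_\xi\gg0$, with an effective threshold for goodness.

The hard step in [O1] is to show that a large closed subset $X\subset\mathcal M_\xi$ contains a sheaf which is not locally free. O'Grady takes a curve of degree about $\sqrt{\Delta_\xi}$ and makes one elementary modification $G\subset E$ along it, with $[E]\in X$. He then finds the required sheaf among the modifications of this single $G$. The argument uses determinant line bundles, a restriction theorem, the codimension of the non-stable locus on a curve, and estimates which are uniform in the degree of the curve.

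We keep the curve fixed, let $G$ move, and use induction on the discriminant. If $X$ consists of bundles, the modifications $G$ of least discriminant form a closed set of bundles in a moduli space of smaller discriminant, and this set is again too large. None of the four tools just listed is needed. The only estimate is a crude one for two-step filtrations. The resulting bound is linear in $\Delta_\xi$ and holds for all $\Delta_\xi$, which also shortens the remaining steps.

Goodness in rank two is due to Donaldson [D]; his method is developed in [Z, La2]. Irreducibility in rank two is due to Gieseker and Li [GL1]. The general case was settled in [GL2] and [O1]. The later treatments [O2], [HL, Ch. 9], [La1] and [Lb] follow O'Grady's outline.

The new point here is the induction of Section 2, together with the use of Lemma (1.1) in place of determinant bundles. The rest adapts known arguments, all proved again below:

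- Modification along a curve, Lemmas (1.2) and (2.2), and the double-dual argument of Section 3 come from [O1].
- Proposition (2.1) is a weak form of an estimate in [O1].
- Section 4 is the argument of Gieseker and Li, with the ending given in [HL, Ch. 9].

**Statement of results.** Passing to a multiple of $H$ does not change $\mathcal M_\xi$, so we assume throughout that $|H|$ has no base points. Set
$$u=4r\big(|K\cdot H|+rH^2\big),\qquad c=r^2\Big(\frac{u^2}{H^2}+|\chi(\mathcal O_S)|+\frac{|K^2|}{16}\Big),\qquad b_\xi=(2r-1)\Delta_\xi+c .$$
Let $e_L$ be the maximum of $h_L$ on $\mu$-semistable sheaves of rank $r$. It is bounded explicitly by (0.3) below.

**Theorem A.** *Every closed subset $X\subset\mathcal M_\xi$ with $\dim X>b_\xi$ contains a $\mu$-stable sheaf which is not locally free.*

**Theorem B.** *For all $\xi$ and $L$ we have $\dim W^L_\xi\le b_\xi+e_L$.*

**Corollary B′.** *If $\Delta_\xi>2c$, then $\mathcal M_\xi$ is good, reduced and of pure dimension $d_\xi$, and $\mu$-stable bundles are dense in it.*

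**Theorem C.** *There is a number $\Delta(r,S,H)$ such that $\mathcal M_\xi$ is irreducible whenever $\Delta_\xi>\Delta(r,S,H)$.*

The last two statements are the main result of [O1], namely its Corollary B′ and Theorem D. As there, the threshold for goodness depends only on $r$, $H^2$, $K\cdot H$, $K^2$ and $\chi(\mathcal O_S)$.

Theorems A and B of [O1] have leading coefficient larger than $2r-1$ and a term in $\sqrt{\Delta_\xi}$. Our versions imply them for all $\Delta_\xi$ if $r\ge3$ (see the end of Section 3), and for large $\Delta_\xi$ if $r=2$. In rank two the coefficient $3$ in Theorem B is Donaldson's. We have not optimized $c$, and we do not recover the special rank-two numerical thresholds of [O1].

**Notation and conventions.** Slopes on $S$ are taken with respect to $H$. We write $\hom$ and $\operatorname{ext}^i$ for dimensions, and set $\dim\emptyset=-\infty$.

Let $n$ be the least integer with $nH^2\ge2|K\cdot H|+2H^2$. We fix once and for all a smooth curve $C\in|nH|$, of genus $g$, and put $a=C\cdot H$. Then $C^2\ge2K\cdot C+4$, so by adjunction and the choice of $n$,
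$$g\le\tfrac34C^2,\qquad a\le2|K\cdot H|+3H^2.\tag{0.1}$$

For $t\ge0$, a torsion-free sheaf $F$ is *$t$-stable* if $\mu(A)<\mu(F)-t$ for every nonzero subsheaf $A$ of smaller rank. This is an open condition, by Grothendieck's boundedness lemma [HL, 1.7.9]. Let $U_\xi(t)\subset\mathcal M_\xi$ be the open set of $t$-stable sheaves. Thus $U_\xi:=U_\xi(0)$ is the $\mu$-stable locus. For $X\subset\mathcal M_\xi$, let $\partial X$ be the set of sheaves in $X\cap U_\xi$ which are not locally free.

A universal sheaf exists étale-locally on $U_\xi$, and is unique up to a line bundle from the base. Its relative Quot schemes therefore glue over $U_\xi$, at least as algebraic spaces, which suffices. By Tsen's theorem, a map from a smooth curve to $U_\xi$ comes from a family of sheaves. We write $\mathfrak M_\xi$ for the stack of semistable sheaves with data $\xi$; over $U_\xi$ it is a $\mathbb G_m$-gerbe.

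Besides the existence of the moduli spaces, we use the following standard results.

**(0.2)** (Bogomolov [HL, 3.4.1].) A $\mu$-semistable sheaf has discriminant $\ge0$. So we may argue by induction on the integer $2r\Delta_\xi$.

**(0.3)** (Le Potier–Simpson [Le, S]; see [HL, §3.3].) A $\mu$-semistable sheaf $G$ of rank $m$ satisfies
$$h^0(G)\le\frac m{2H^2}\big(\mu(G)+(m+1)H^2+1\big)^2,$$
and $h^0(G)=0$ if $\mu(G)<0$. This applies to $G=\mathcal Hom(A,B)$ for $\mu$-semistable $A$ and $B$ [HL, 3.1.4]. In particular $e_K\le r^2u^2/2H^2$.

**(0.4)** (Deformation theory; see [HL, §§2.A, 4.5].) The stack of coherent sheaves has dimension at most $\operatorname{ext}^1(F,F)-\hom(F,F)$ at $F$. For torsion-free $F$, the deformation space with fixed determinant is cut out by $h_K(F)$ equations in the traceless part of $\operatorname{Ext}^1(F,F)$. Hence each component of $\mathfrak M_\xi$ has dimension between $d_\xi-1$ and $d_\xi-1+e_K$, and $U_\xi\setminus W^K_\xi$ is smooth of dimension $d_\xi$.

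**(0.5)** ([K, I.2.15], applied to sections of a Grassmann bundle.) Let $\mathcal V$ be a bundle on $C\times T$, with $T$ an irreducible variety. At an exact sequence of bundles $0\to N\to\mathcal V_t\to Q\to0$, the relative Quot scheme has dimension at least $\dim T+\chi(C,N^*\otimes Q)$.

**(0.6)** ([Li, GL2, EL].) For a rank-$r$ bundle $E$ on $S$, the scheme of length-$\ell$ quotients of $E$ is irreducible of dimension $(r+1)\ell$.

**(0.7)** ([HL, §5.1].) For fixed $r$ and $\det_\xi$, the space $\mathcal M_\xi$ is non-empty when $c_2\gg0$.

## 1. Two rigidity lemmas.

Both lemmas limit how a complete family of bundles can vary. The first is proved by the usual method of extension over infinitesimal neighbourhoods of an ample divisor.

**(1.1) Lemma.** *Let $B$ be a smooth connected projective curve and $\mathcal E$ a bundle on $S\times B$. Suppose that all the restrictions $\mathcal E_b|_C$ are isomorphic to one stable bundle $V$. Then all the $\mathcal E_b$ are isomorphic.*

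**Proof.** Fix $o\in B$. Since $V$ is simple, after twisting $\mathcal E$ by a line bundle from $B$ we may identify $\mathcal E|_{C\times B}$ with $V\boxtimes\mathcal O_B$. Put
$$\mathcal H=\mathcal Hom(\mathcal E_o\boxtimes\mathcal O_B,\mathcal E),\qquad V_k=\mathcal End(V)\otimes\mathcal O_C(-kC).$$
The identity of $V$ gives a section $\sigma_1$ of $\mathcal H$ on $C\times B$. We claim that, for every $k$, it extends to a section $\sigma_k$ on $kC\times B$ which is the identity over $o$.

Suppose $\sigma_k$ is given, and consider
$$0\to V_k\boxtimes\mathcal O_B\to\mathcal H|_{(k+1)C\times B}\to\mathcal H|_{kC\times B}\to0 .$$
The obstruction to extending $\sigma_k$ lies in $H^1(V_k\boxtimes\mathcal O_B)$. Stability of $V$ gives $H^0(V_k)=0$, so by the Künneth formula restriction over $o$ identifies this group with $H^1(V_k)$. Over $o$ the obstruction vanishes, because the identity extends. Hence $\sigma_{k+1}$ exists. It is the identity over $o$, again because $H^0(V_k)=0$. This proves the claim.

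Given $b\in B$, Serre duality and vanishing give $H^1(S,\mathcal H_b(-kC))=0$ for large $k$. So $\sigma_k$ over $b$ lifts to a map $\mathcal E_o\to\mathcal E_b$ which is invertible along $C$. The zero divisor of its determinant misses the ample curve $C$, and is therefore empty. **q.e.d.**

**(1.2) Lemma.** *Let $V$ be a rank-$r$ bundle on $C$. Let $\Sigma$ be a closed subset of the scheme of quotients of $V$ of rank $k$ and fixed degree. If every quotient in $\Sigma$ is locally free, then $\dim\Sigma\le k(r-k)$.*

**Proof.** Taking the fibre at $x\in C$ defines a morphism $f_x$ from $\Sigma$ to a Grassmannian of dimension $k(r-k)$. If $\dim\Sigma$ is larger, then $f_x$ contracts an irreducible complete curve $B\subset\Sigma$. For $y\in C$, the Plücker degree of $f_y|_B$ is the degree of the universal quotient on $\{y\}\times B$, which does not depend on $y$. So every $f_y$ contracts $B$. Then all points of $B$ define the same quotient, which is absurd. **q.e.d.**

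## 2. Reaching the boundary by induction.

This section proves Theorem A. We need the following estimate, whose proof is postponed to Section 5.

**(2.1) Proposition.** *The sheaves which are not $a$-stable form a substack of $\mathfrak M_\xi$ of dimension at most $b_\xi-r^2(g+2)$, and*
$$\dim\big(\mathcal M_\xi\setminus U_\xi(a)\big)\le b_\xi-r^2(g+1).$$
*Moreover $c\ge r^2(g+2)$.*

**(2.2) Lemma.** *If $X\subset\mathcal M_\xi$ is closed and irreducible and $\partial X\neq\emptyset$, then $\dim\partial X\ge\dim X-(r-1)$.*

**Proof.** Étale-locally on $X\cap U_\xi$, the universal sheaf is the cokernel of an injective map of bundles whose ranks differ by $r$. It fails to be locally free exactly where this map drops rank. That locus, where non-empty, has codimension at most $r+1$ in $S\times X$. It maps onto $\partial X$ with finite fibres. **q.e.d.**

**Proof of Theorem A.** We use induction on the discriminant, over all sheaf data of rank $r$. We may assume $X$ irreducible. Suppose that $\dim X>b_\xi$ and $\partial X=\emptyset$.

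*Step 1. Some $a$-stable bundle in $X$ has non-stable restriction to $C$.*

By (2.1), the set $X\cap U_\xi(a)$ is dense in $X$. If the assertion fails, restriction maps this set to the moduli space of stable bundles on $C$, which has dimension at most $r^2g$. Let $T$ be a component of a non-empty fibre. Then $\dim T>b_\xi-r^2g>0$.

The set $\overline T\setminus T$ misses $U_\xi(a)$, so by (2.1) it has codimension at least two in the projective variety $\overline T$. Cutting with general hyperplanes gives a complete curve inside $T$. Its normalization contradicts (1.1).

*Step 2. Modifications of least discriminant.*

Take a bundle as in Step 1 and a destabilizing quotient bundle of its restriction to $C$. Let $s$ be the rank of this quotient, so $0<s<r$, and put $a'=(r-s)a/r$. By a *pair* we mean an inclusion $G\subset E$ such that

1. $[E]\in X\cap U_\xi$;
2. $Q:=E/G$ is an $\mathcal O_C$-module of rank $s$;
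3. $G$ is $a'$-stable.

For a pair, put $N=G/E(-C)$. We have an exact sequence $0\to N\to E|_C\to Q\to0$, and we set
$$\delta=\frac{\deg N}{r-s}-\frac{\deg Q}{s}.$$
As a sheaf on $S$, the quotient $Q$ has Chern character $(0,\,sC,\,\deg Q-sC^2/2)$. Hence
$$\mu(G)=\mu(E)-\frac{sa}r,\qquad \Delta_\xi-\Delta_G=\frac{s(r-s)}r\Big(\delta+\frac{C^2}2\Big).\tag{2.3}$$
By the first formula, condition 3 follows from condition 2 when $E$ is $a$-stable. So the chosen destabilizing quotient gives a pair with $\delta\ge0$.

By (0.2) there are pairs for which $\Delta_G$ is least; call them *minimal*. They all have the same $\delta\ge0$, and their sheaves $G$ have the same data $\xi'$, with $\Delta_{\xi'}<\Delta_\xi$.

*In a minimal pair, $G$ is locally free.* Otherwise $G^{**}\subset E$ would be a pair with smaller discriminant. It follows that $Q$ is locally free on $C$, since a bundle on $S$ cannot have finite positive colength in a torsion-free sheaf.

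*Step 3. Counting minimal pairs from both ends.*

Let $Z$ be the space of minimal pairs. Recording the quotient $E|_C\to Q$ identifies $Z$ with an open subset of a relative Quot scheme over $X\cap U_\xi$. By (0.5) and Riemann–Roch,
$$\dim Z\ge\dim X-s(r-s)(\delta+g-1).\tag{2.4}$$

Now consider the map $\varphi:Z\to U_{\xi'}(a')$ sending a pair to $[G]$. Start from any $[G]\in U_{\xi'}(a')$ and any quotient $G|_C\to N$ of the rank and degree occurring above, possibly with torsion. Define $E$ by
$$E(-C)=\ker(G\to N).$$
Then $E$ has data $\xi$, we have $G\subset E\subset G(C)$, and condition 2 holds. Also $E$ is $\mu$-stable, because $G$ is $a'$-stable and $\mu(E(-C))=\mu(G)-a'$.

The two constructions are inverse to each other and work in flat families. So $Z$ is also the closed subset, defined by the condition $[E]\in X$, of a relative Quot scheme over $U_{\xi'}(a')$. In particular $\varphi$ is proper.

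At every point of $Z$ the sheaf $N$ is locally free on $C$, being a subsheaf of $E|_C$. By (1.2), the fibres of $\varphi$ have dimension at most $s(r-s)$. Combining this with (2.4), (0.1) and (2.3), we get
$$\dim X-\dim\varphi(Z)\le s(r-s)(\delta+g)\le\frac32s(r-s)\Big(\delta+\frac{C^2}2\Big)=\frac{3r}2(\Delta_\xi-\Delta_{\xi'}).$$
Since $3r/2\le2r-1$, it follows that $\dim\varphi(Z)>b_{\xi'}$.

*Step 4. The contradiction.*

Let $X'$ be a component of maximal dimension of the closure of $\varphi(Z)$ in $\mathcal M_{\xi'}$. By induction $\partial X'\ne\emptyset$. By (2.2) and (2.1), the set $\partial X'$ contains an $a$-stable sheaf. This sheaf belongs to $\varphi(Z)$, because $a\ge a'$ and $\varphi(Z)$ is closed in $U_{\xi'}(a')$. But by Step 2 every sheaf in $\varphi(Z)$ is locally free. **q.e.d.**

## 3. Twisted endomorphisms and goodness.

In this section we deduce Theorem B and Corollary B′.

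**Double duals.** For a $\mu$-stable bundle $E$ and $\ell\ge1$, let $Q(E,\ell)$ be the set of moduli points of its subsheaves of colength $\ell$. These subsheaves are $\mu$-stable. By (0.6), the set $Q(E,\ell)$ is closed and irreducible, of dimension at most $(r+1)\ell$.

**(3.1) Lemma.** *If $[F]\in Q(E,\ell)$ then $h_L(F)\le h_L(E)$. If $h_L(E)>0$, equality holds only on a proper closed subset of $Q(E,\ell)$.*

**Proof.** A map $F\to F\otimes L$ extends uniquely to $E=F^{**}$, which gives the inequality. A nonzero traceless map $E\to E\otimes L$ is not scalar at a general point $x$, so it fails to preserve some hyperplane of the fibre $E_x$. It then fails to preserve any $F$ whose image in $E_x$ is this hyperplane. Semicontinuity finishes the proof. **q.e.d.**

Let $X\subset\mathcal M_\xi$ be closed and irreducible, with $\dim X>b_\xi$. By Theorem A, $\partial X\ne\emptyset$. Take a component of $\partial X$ of maximal dimension. By generic flatness it has a dense open subset $Y$ over which the double duals form a family, étale-locally. We obtain a morphism
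$$\pi:Y\to U_{\xi'},\qquad[F]\mapsto[F^{**}],\qquad\xi'=(r,\det\nolimits_\xi,c_2-\ell),\quad\ell\ge1 .$$
Its fibre over $[E]$ lies in $Q(E,\ell)$. By (2.2),
$$\dim Y=\dim\partial X\ge\dim X-(r-1).\tag{3.2}$$
Since $(r-2)(\ell-1)\ge0$, we also have
$$b_{\xi'}+(r+1)\ell+(r-1)\le b_\xi+1.\tag{3.3}$$

**Proof of Theorem B.** For $k\ge1$ let $W_\xi(k)$ be the closed subset of $U_\xi$ where $h_L\ge k$. By (2.1), it is enough to prove
$$\dim W_\xi(k)\le b_\xi+e_L-k\qquad\text{for all }k\ge1.$$
We use induction on the discriminant. Suppose some component of $W_\xi(k)$ violates the bound, and let $X$ be its closure. Then $k\le e_L$, so $\dim X>b_\xi$, and we can form $\pi:Y\to U_{\xi'}$. By (3.1), $\pi(Y)\subset W_{\xi'}(k)$.

Over $W_{\xi'}(k+1)$ the fibres of $\pi$ have dimension at most $(r+1)\ell$. Over the rest of $W_{\xi'}(k)$ they have dimension at most $(r+1)\ell-1$, by (3.1). Applying the inductive hypothesis to both pieces gives
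$$\dim Y\le b_{\xi'}+e_L-k-1+(r+1)\ell .$$
By (3.2) and (3.3) we get $\dim X\le b_\xi+e_L-k$, a contradiction. **q.e.d.**

**Proof of Corollary B′.** By (0.3) we have $e_K+r^2|\chi(\mathcal O_S)|+1\le c$. So the hypothesis $\Delta_\xi>2c$ gives
$$d_\xi>b_\xi+e_K+1.\tag{3.4}$$
By (0.4) and (2.1), the $\mu$-stable sheaves are dense in $\mathfrak M_\xi$, hence in $\mathcal M_\xi$. Each component of $\mathcal M_\xi$ then has dimension at least $d_\xi$, so by Theorem B it is not contained in $W_\xi^K$. Thus $\mathcal M_\xi$ is good and of pure dimension $d_\xi$.

By (0.4), the stack $\mathfrak M_\xi$ is now a generically smooth local complete intersection. It is therefore reduced, and so is its good quotient $\mathcal M_\xi$.

It remains to show that bundles are dense. This is part of the next proposition. **q.e.d.**

**(3.5) Proposition.** *Let $\Delta_\xi>2c$, and let $X$ be a component of $\mathcal M_\xi$. Then $\partial X$ has codimension $r-1$ in $X$. Moreover, for $\xi'=(r,\det_\xi,c_2-1)$ there is a component $X'$ of $\mathcal M_{\xi'}$ such that every $\mu$-stable sheaf in $X'$ has a subsheaf of colength one belonging to $X$.*

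**Proof.** We have shown that $\dim X=d_\xi>b_\xi$, so we can form $\pi:Y\to U_{\xi'}$, at first with an unknown $\ell\ge1$. By (3.2),
$$\dim\pi(Y)\ge\dim Y-(r+1)\ell\ge d_\xi-(r-1)-(r+1)\ell=d_{\xi'}+(r-1)(\ell-1).$$
By (3.3) and (3.4), this number exceeds $b_{\xi'}+e_K$. So Theorem B shows that the general point of $\pi(Y)$ lies outside $W^K_{\xi'}$. At such a point $\mathcal M_{\xi'}$ is smooth of dimension $d_{\xi'}$. Hence $\ell=1$, both inequalities above are equalities, and the closure $X'$ of $\pi(Y)$ is a component of $\mathcal M_{\xi'}$.

Finally, consider the sheaves in $U_{\xi'}$ which have a subsheaf of colength one belonging to $X$. They form a closed subset of $U_{\xi'}$, by properness of the relative Quot scheme. This subset contains $\pi(Y)$, hence all of $X'\cap U_{\xi'}$. **q.e.d.**

**Comments.** The following comparison is not used elsewhere. For $r\ge3$, the bound in Theorem A of [O1] is $\Lambda=\lambda_2\Delta_\xi+\lambda_1\sqrt{\Delta_\xi}+\lambda_0$, where
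$$\rho=\frac8{16r^3-39r^2+36r-12},\qquad\lambda_2=2r-\frac{r-1}2\rho,\qquad\lambda_1=\frac{r^3\sqrt\rho\,\big(|K\cdot H|+2r^2H^2\big)}{2\sqrt{H^2}},$$
and $\lambda_0\ge e_K+r^2+r^2|\chi(\mathcal O_S)|+r^2|K^2|/16$. The bound in Theorem B of [O1] is at least $\Lambda+e_L$. Both theorems are trivial unless $\Lambda<\dim\mathcal M_\xi$, so assume this.

By (0.4), and since automorphism groups have dimension at most $r^2$, we have $\dim\mathcal M_\xi\le2r\Delta_\xi+\lambda_0$. Hence $(2r-\lambda_2)\sqrt{\Delta_\xi}>\lambda_1$, which gives $\Delta_\xi>r^2u^2/(16\rho H^2)$. Since $(\lambda_2-2r+1)/\rho>16$ for $r\ge3$, it follows that $\Lambda\ge b_\xi$. So both theorems follow from ours.

## 4. Irreducibility.

**Proof of Theorem C.** For $\Delta_\xi>2c$ the set $U_\xi$ is dense in $\mathcal M_\xi$. Twisting by a line bundle preserves $\mu$-stability and the discriminant, and $\operatorname{Pic}(S)/r\operatorname{Pic}(S)$ is finite. So it is enough to find a threshold for each fixed determinant.

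By (0.7), choose $\xi_0$ with this determinant such that $\Delta_{\xi_0}>2c$ and $\mathcal M_{\xi_0}\ne\emptyset$. Let $\xi_\ell$ be obtained from $\xi_0$ by adding $\ell$ to $c_2$. By Corollary B′, we can choose $\mu$-stable bundles $E_1,\dots,E_k$ with $h_K(E_i)=0$, one in each component of $\mathcal M_{\xi_0}$.

By (3.1), the irreducible set $Q(E_i,\ell)$ lies in the smooth locus of $\mathcal M_{\xi_\ell}$. So it meets exactly one component. By (3.5) and induction on $\ell$, every component of $\mathcal M_{\xi_\ell}$ meets some $Q(E_i,\ell)$. It is therefore enough to find, for each large $\ell$, one irreducible family which meets all the $Q(E_i,\ell)$.

Choose $m$ so that all the $E_i(mH)$ are globally generated. Taking $r-1$ general sections gives exact sequences
$$0\to\mathcal O_S(-mH)^{r-1}\to E_i\to I_{Z_i}\otimes D\to0,\qquad D=\det\nolimits_{\xi_0}\otimes\,\mathcal O_S((r-1)mH).$$
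The finite schemes $Z_i$ have a common length $z=c_2(E_i(mH))$.

For every large $\ell$ there is a finite subscheme $Z$ of length $z+\ell$ containing all the $Z_i$. Let $F_i\subset E_i$ be the preimage of $I_Z\otimes D$. Then $[F_i]\in Q(E_i,\ell)$, and all the $F_i$ occur in the universal extension over the vector space
$$\operatorname{Ext}^1\big(I_Z\otimes D,\ \mathcal O_S(-mH)^{r-1}\big).$$
The $\mu$-stable extensions form an open subset of this space, and so give the required irreducible family. **q.e.d.**

## 5. The estimate.

We now prove Proposition (2.1). Nothing from Sections 1–4 is used. Write $\chi=\chi(\mathcal O_S)$, and $\nu_G=c_1(G)/\operatorname{rk}G$ for a torsion-free sheaf $G$.

A semistable sheaf $F$ which is not $a$-stable fits into a sequence
$$0\to A\to F\to B\to0,$$
with $A$ and $B$ torsion-free of positive ranks $p$ and $q$, and with
$$\alpha:=p\big(\mu(F)-\mu(A)\big)=q\big(\mu(B)-\mu(F)\big)\in[0,(r-1)a].$$
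From (0.1) we get
$$2\alpha+|K\cdot H|+r^2H^2\le u.\tag{5.1}$$

The stack of such sequences is of finite type, by Grothendieck's lemma, and is representable over $\mathfrak M_\xi$. So its dimension bounds that of its image. Its fibre over $(A,B)$ has dimension at most $\operatorname{ext}^1(B,A)-\hom(B,A)$. By (0.4), its dimension at the given sequence is therefore at most the sum of $\operatorname{ext}^1-\hom$ over $(A,A)$, $(B,B)$ and $(B,A)$. By Serre duality this sum is
$$-\chi(F,F)+\chi(A,B)+\hom(A,A(K))+\hom(B,B(K))+\hom(A,B(K)).\tag{5.2}$$
The first term equals $2r\Delta_\xi-r^2\chi$.

**The last three terms.** The Harder–Narasimhan factors $A_i$ of $A$ have slopes $\mu_i\le\mu(F)$, and their ranks $r_i$ satisfy
$$\sum r_i\,|\mu_i-\mu(F)|=\alpha.\tag{5.3}$$
The factors of $B$ have slopes $\ge\mu(F)$ and satisfy the same identity. So any two of these slopes differ by at most $2\alpha$. Apply (0.3) to each pair of factors, whose ranks have product at most $(r-1)^2\le r^2-2$. By (5.1), the last three terms of (5.2) add up to at most
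$$(p^2+q^2+pq)\frac{u^2}{2H^2}\le\frac{r^2u^2}{2H^2}.$$

**The term $\chi(A,B)$.** Additivity of the Chern character gives
$$\Delta_A=\sum\Delta_{A_i}-\frac12\sum r_i(\nu_{A_i}-\nu_A)^2 .$$
By (0.2), the Hodge index theorem and (5.3),
$$\Delta_A\ge-\frac1{2H^2}\sum r_i\big(\mu_i-\mu(A)\big)^2\ge-\frac1{2H^2}\sum r_i\big(\mu_i-\mu(F)\big)^2\ge-\frac{\alpha^2}{2H^2}.$$
The same bound holds for $\Delta_B$.

Put $\nu=\nu_B-\nu_A$ and $\tau=1-1/r$. Additivity also gives $\Delta_A+\Delta_B=\Delta_\xi+pq\,\nu^2/2r$. So by Riemann–Roch,
$$\begin{aligned}\chi(A,B)&=pq\Big(\chi+\frac{\nu^2-\nu\cdot K}2\Big)-q\Delta_A-p\Delta_B\\&\le-\Delta_\xi+pq\,\chi+\frac{pq}2\big(\tau\nu^2-\nu\cdot K\big)+\frac{(r-2)\alpha^2}{2H^2}.\end{aligned}$$
We have $\tau\ge1/2$, and $\tau\nu\cdot H=(r-1)\alpha/pq$ lies in $[0,\alpha]$. The Hodge index theorem and (5.1) give
$$\tau\nu^2-\nu\cdot K=\frac{(2\tau\nu-K)^2-K^2}{4\tau}\le\frac12\Big(\frac{u^2}{H^2}+|K^2|\Big).$$
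Using $pq\le r^2/4$, $\alpha\le u/2$ and $r-2\le r^2/2$, we obtain
$$\chi(A,B)\le-\Delta_\xi+pq\,\chi+\frac{r^2u^2}{8H^2}+\frac{r^2|K^2|}{16}.$$

**Conclusion.** Adding the terms, (5.2) is at most
$$b_\xi-\frac{3r^2u^2}{8H^2}.$$
By (0.1) we have $u\ge4a$, so $3u^2/8H^2\ge6C^2\ge g+2$. This proves the bound in $\mathfrak M_\xi$, and also $c\ge r^2(g+2)$.

A Jordan–Hölder filtration shows that a semistable sheaf of rank $r$ has $\hom(F,F)\le r^2$. So passing from a substack of $\mathfrak M_\xi$ to its image in $\mathcal M_\xi$ raises the dimension by at most $r^2$. This gives the bound in $\mathcal M_\xi$. **q.e.d.**
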